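# Necessary and sufficient conditions for BMO gradient estimates on Lipschitz domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong, Yang and Yang proved a global BMO estimate for the gradient of solutions of $\operatorname{div}(A\nabla u)=\operatorname{div}f$ when $A$ and the boundary normal have mean oscillation $o(1/\log(1/r))$. We replace these hypotheses by necessary and sufficient conditions. For the Dirichlet problem we do so on every Lipschitz domain, for every $A$ that is a multiplier of BMO. For the Neumann problem we do so on simply connected planar Lipschitz domains and, in all dimensions, on logarithmically flat domains. For the Dirichlet Laplacian on $C^1$ domains the criterion is purely geometric. The Dirichlet estimate holds on every convex domain, while the Neumann estimate holds on all convex domains only in the plane.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded Lipschitz domain with Lipschitz constant $\Lambda$, scaled so that $\operatorname{diam}\Omega\le1$. Let $A$ be a real measurable matrix, not necessarily symmetric, with $A\xi\cdot\xi\ge\mu|\xi|^2$ and $|A|\le\mu^{-1}$. A constant is *universal* if it depends only on $n,\mu,\Lambda$. We study weak solutions of

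$$\operatorname{div}(A\nabla u)=\operatorname{div}f\ \text{ in }\Omega,\qquad u=0\ \text{ or }\ (A\nabla u-f)\cdot\nu=0\ \text{ on }\partial\Omega.\tag{1}$$

Write $\Omega_r(x)=\Omega\cap B_r(x)$ and $L(r)=\log(e/r)$. Let $f_S$ be the mean of $f$ over $S$, and put

$$[f]=\sup_{x\in\overline\Omega,\ r\le1}\big(|f-f_{\Omega_r(x)}|\big)_{\Omega_r(x)},\qquad \|f\|_*=[f]+\|f\|_{L^2(\Omega)},$$

$$\kappa(A)=\limsup_{r\to0}\,L(r)\sup_{x\in\overline\Omega}\big(|A-A_{\Omega_r(x)}|\big)_{\Omega_r(x)}.$$

The norm $\|\cdot\|_*$ is equivalent to the $\mathrm{BMO}_{r,+}$ norm of [DYY]. The condition $\kappa(A)<\infty$ says exactly that $A$ is a pointwise multiplier of BMO [DYY, §2].

We say that **(Dir)**, respectively **(Neu)**, holds if the Dirichlet, respectively Neumann, solutions satisfy $\|\nabla u\|_*\le C\|f\|_*$ for all $f\in\mathrm{BMO}$.

### Previous results

- Acquistapace [Ac] proved (Dir) when $\kappa(A)=0$ and $\partial\Omega\in C^{1,\alpha}$.
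- Breit, Cianchi, Diening and Schwarzacher [BCDS] proved (Dir) for the Laplacian, and its $p$-Laplace analogue, when the gradients of the boundary charts have mean oscillation at most $\delta/L(r)$ with $\delta$ small. They showed that it can fail for large $\delta$.
- Dong, Yang and Yang [DYY] proved (Dir), (Neu) and the Robin analogue when $\kappa(A)=0$ and the gradients of the charts have mean oscillation $o(1/L(r))$. To my knowledge this is the best global result for variable coefficients.
- In the interior, with $f=0$, Nguyen [Ng] gave a sufficient condition that covers small $\kappa(A)$. Counterexamples with $\kappa(A)<\infty$ are in [JMV].
- For the Laplacian on convex domains, the $L^p$ estimate holds for $1<p<\infty$ [Fr, GS]. I know of no earlier BMO estimate on general convex domains.

The known hypotheses are sharp only in the sense that some examples violating them fail the estimate. They are far from necessary.

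### New results

For $x\in\partial\Omega$, the Jones flatness number is

$$\beta(x,r)=r^{-1}\inf_{P}\ \sup_{y\in\partial\Omega\cap B_r(x)}\operatorname{dist}(y,P)\le1,$$

where $P$ ranges over hyperplanes. Fix a ball $B\Subset\Omega$, and let $G\in W_0^{1,2}(\Omega)$ solve $-\operatorname{div}(A\nabla G)=|B|^{-1}1_B$. For a fixed small $r_0$ and $r\le r_0$, put

$$g(x,s)=s^{-1}\sup_{\Omega_s(x)}G,\qquad m(x,r)=\int_r^{2r_0}\frac{g(x,r)}{g(x,s)}\,\frac{ds}s.$$

For the Laplacian, $r^{n-1}g(x,r)$ is comparable to the harmonic measure of $B_r(x)$. The suprema in (iii), (2) and Theorem 4(a) below are over $x\in\partial\Omega$ and $0<r\le r_0$.

**Theorem 1.** There is a universal $\varepsilon>0$ such that, if $\kappa(A)\le\varepsilon$, the following are equivalent.

- (i) (Dir) holds.
- (ii) Dirichlet solutions satisfy $[\nabla u]\le C\|f\|_{L^\infty}$.
- (iii) $\sup\beta(x,r)\,m(x,r)<\infty$.

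Moreover, if $n=2$, $\Omega$ is simply connected and $\kappa(A)<\infty$, then (Neu) for $A$ is equivalent to (Dir) for $A^t/\det A$.

For a Lipschitz function $\varphi$ on an open subset of $\mathbb R^{n-1}$, put

$$z(\varphi)=\limsup_{r\to0}\frac{L(r)}r\,\sup_{B'_r}\ \inf_{\ell\text{ affine}}\ \sup_{B'_r}|\varphi-\ell|,$$

where $B'_r$ ranges over the balls of radius $r$ in that set.

**Theorem 2.** There is a universal $\varepsilon>0$ with the following property. Let $\kappa(A)\le\varepsilon$. Suppose that near each boundary point, after a rotation,
$$\Omega=\{x_n>\psi(x')+\varphi(x')\},$$
where $\psi,\varphi$ are $\Lambda$-Lipschitz, $\psi$ is convex, and $z(\varphi)\le\varepsilon$.

- (a) (Dir) holds.
- (b) If $\psi=0$ in every chart, or if $n=2$ and $\Omega$ is simply connected, then (Neu) holds. So does the same estimate for the Robin condition $(A\nabla u-f)\cdot\nu+bu=0$, where $0\le b\in L^\infty(\partial\Omega)$ and $b\not\equiv0$.

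By the John–Nirenberg and Morrey inequalities, the hypotheses of [DYY] give $\kappa(A)=z(\varphi)=0$ with $\psi=0$. So Theorem 2 contains their main theorem. Part (a) adds all convex and semiconvex domains.

The gain is strict even for $\psi=0$. The $C^1$ function $\varphi=\sum_{k\ge1}2^{-k}k^{-5/4}\cos(2^kx_1)$ is within $CrL(r)^{-5/4}$ of an affine function on each ball of radius $r$, so $z(\varphi)=0$. By orthogonality, its gradient has $L^2$ mean oscillation of order $L(r)^{-3/4}$.

**Theorem 3.** Let $A=I$, let $\Omega$ be $C^1$, and put $a(x,r)=1-2|\Omega_r(x)|/|B_r|$. Then (Dir) holds if and only if

$$\sup\ \beta(x,r)\int_r^1\exp\Big(-\int_r^sa(x,t)\,\frac{dt}t\Big)\frac{ds}s<\infty.\tag{2}$$

This replaces the unspecified small constant of [BCDS] by an exact threshold.

- Suppose $\beta\le C/L$, and $a(x,r)\ge-\gamma/L(r)$ for some $\gamma<1$, all $x$ and all small $r$. Then the integral in (2) is $O(L(r))$, and (Dir) holds.
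- Suppose $a(x,r)\le-1/L(r)$ at one point $x$ for all small $r$. Then the integral is at least $cL\log L$, and $\beta\ge c|a|\ge c/L$. So (Dir) fails.

Next we remove all smallness assumptions. Consider the growth bound

$$\frac1r\sup_{\Omega_r(x)}|v-v(x)|\le C\Big(\frac{L(r)}{L(R)}\Big)^{\gamma}\frac1R\sup_{\Omega_R(x)}|v-v(x)|,\qquad r\le R\le r_0,\tag{3}$$

with constants $C$ and $\gamma<1$ independent of $x,r,R,v$.

- Condition **(G)** requires (3) for bounded solutions of $\operatorname{div}(A\nabla v)=0$ in balls $B_R(x)\subset\Omega$.
- Condition **(G$_\partial$)** requires (3) for $x\in\partial\Omega$ and bounded solutions in $\Omega_R(x)$ with zero conormal derivative on $\partial\Omega\cap B_R(x)$.

**Theorem 4.** Assume only that $\kappa(A)<\infty$.

- (a) (Dir) holds if and only if (G) holds and $\sup\big(\beta(x,r)+1/L(r)\big)m(x,r)<\infty$.
- (b) If $\Omega$ is locally the epigraph of Lipschitz functions with $z(\varphi)<\infty$, then (Neu) holds if and only if (G) and (G$_\partial$) hold.

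**Theorem 5.** For each $n\ge3$ there is a bounded convex domain on which the Neumann estimate $[\nabla u]\le C\|f\|_{L^\infty}$ fails for $A=I$.

We treat scalar equations only, and we do not characterize (Neu) on arbitrary Lipschitz domains for $n\ge3$.

## 2. Tools

Constants not called universal may depend on $A$ and $\Omega$, but never on $x,r,f$. We take $r_0$ so small that, in all boundary balls used below, $\Omega$ is a Lipschitz epigraph and $1_B=0$. Put

$$|F|_S=\Big(\frac1{|S|}\int_S|F|^{2n}\Big)^{1/2n},\qquad \operatorname{mo}(F;S)=|F-F_S|_S,\qquad \omega(x,r)=\operatorname{mo}(A;\Omega_r(x)).$$

A *solution in $\Omega_r(x)$* is a bounded weak solution there that satisfies the relevant boundary condition on $\partial\Omega\cap B_r(x)$. It is *homogeneous* if $f=0$. We use five standard facts.

**(T1) John–Nirenberg.** We have $\operatorname{mo}(f;\Omega_r(x))\le C[f]$ and $|f|_{\Omega_r(x)}\le CL(r)\|f\|_*$. If $\kappa(A)<\kappa$, then $\omega(x,r)\le C\kappa/L(r)$ for small $r$, with $C$ universal.

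**(T2) De Giorgi–Nash–Moser** (see [GT, Ch. 8]). For data in $L^{2n}$, solutions satisfy Hölder estimates in the interior and up to the boundary. In particular, $\operatorname{osc}_\Omega u\le C\|f\|_*$ in (1).

**(T3) Maximum principle** [GT, Theorem 8.16]. If $U\subset B_1$ is open, $w^+\in W_0^{1,2}(U)$ and $-\operatorname{div}(A\nabla w)\le\operatorname{div}F$, then $w\le C(n,\mu)\|F\|_{L^{2n}(U)}$.

**(T4) Carleson estimate and boundary Harnack principle** [CFMS, DS]. We have $g(x,2r)\approx g(x,r)$. There is a universal $K$ such that every positive homogeneous Dirichlet solution $v$ in $\Omega_s(x)$, $x\in\partial\Omega$, satisfies $\sup v/G\le C\inf v/G$ on $\Omega_{s/K}(x)$.

**(T5) Localization of BMO** [St, Jo]. The seminorm $[f]$ is bounded by a constant times the supremum of the mean oscillations of $f$ over balls whose doubles lie in $\Omega$.

For $x\in\overline\Omega$ define

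$$N_u(x,r)=r^{-1}\sup_{\Omega_r(x)}|u-u(x)|,\qquad E_u(x,r)=r^{-1}\inf_{\ell\text{ affine}}\sup_{\Omega_r(x)}|u-\ell|\le N_u(x,r).$$

We omit $u$ and $x$ when they are clear. Let $p_r$ be the gradient of a minimizing $\ell$. Since $\Omega_r(x)$ contains a ball of radius $cr$,

$$|p_r|\le CN(r),\qquad N(r)\le|p_r|+2E(r),\qquad |p_s-p_r|\le C\tfrac rsE(r)\quad(s\le r).\tag{4}$$

Summing over dyadic scales gives, with $C$ universal,

$$N(r)\le CL(r)\sup_{r\le s\le R}E(s)+CN(R),\qquad r\le R\le r_0.\tag{5}$$

Morrey's inequality and (T1) give

$$E(r)\le C[\nabla u],\qquad N(r)\le CL(r)\|\nabla u\|_*.\tag{6}$$

Finally, let $v$ be a homogeneous Dirichlet solution in $\Omega_s(x)$, $x\in\partial\Omega$, of any sign. In $\Omega_{s/2}(x)$, $|v|$ is majorized by the solution with boundary values $|v|$. Applying (T4) to this majorant gives

$$N_v(x,r)\le C\,\frac{g(x,r)}{g(x,s)}\,N_v(x,s),\qquad r\le s.\tag{7}$$

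## 3. Local estimates

We consider a solution $u$ in $\Omega_R(x)$ in one of three situations.

- **(I)** $B_R(x)\subset\Omega$.
- **(II)** $x\in\partial\Omega$, with the Dirichlet condition.
- **(III)** $\Omega_R(x)$ is a half-ball centered at $x$, with the Neumann condition.

In (I) and (III) we set $\beta=0$.

**Lemma 6.** There are universal $\theta\in(0,\frac14]$ and $C$ such that, in each situation and for $r\le R$,

$$E(\theta r)\le\tfrac12E(r)+C\delta,\qquad \delta:=\big(\omega(x,r)+\beta(x,r)\big)N(r)+\operatorname{mo}(f;\Omega_r(x)).$$

*Proof.* We use the standard compactness method. Normalize so that $x=0$, $r=1$ and $E(1)=1$. Since $E(\theta)\le1/\theta$, it suffices to find $\theta$ such that $E(\theta)\le\frac12$ whenever $\delta$ is below a universal threshold. We show that any sequence of configurations with $\delta\to0$ has a subsequence with $\limsup E(\theta)\le C_0\theta$ for all $\theta\le\frac14$, where $C_0\ge1$ is universal. Then $\theta=1/(4C_0)$ works.

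Since $N(1)\ge1$, we have $\omega,\beta\to0$. We may assume that the means of $A$ converge to a constant matrix $A_0$. Let $\ell$ be a minimizer for $E(1)$ and put $v=u-\ell$. Then $|v|\le1$, and $v$ solves the equation with datum $F=f-A\nabla\ell$. By (4), $\operatorname{mo}(F;\Omega_1)\le C\delta$.

*Situation (I).* By Caccioppoli's inequality and (T2), a subsequence of $v$ converges locally uniformly, and weakly in $W^{1,2}_{\rm loc}$, to a solution $v_0$ of $\operatorname{div}(A_0\nabla v_0)=0$. It has a universal $C^2$ bound on $B_{1/4}$. Taylor's formula gives the claim.

*Situation (II).* After a rotation, $\partial\Omega\cap B_1\subset\{|y_n|\le2\beta\}$. Both $\Omega$ and its complement contain balls of universal radius inside $B_1$. So for small $\beta$ we may assume

$$B_1\cap\{y_n>2\beta\}\subset\Omega_1\subset\{y_n\ge-2\beta\}.$$

Every vertical line with $|y'|\le\frac12$ therefore meets $\partial\Omega\cap B_1$, where $|\ell|\le1$. Put $b=\partial_n\ell$. Since $|b|\beta\le C\delta$, we get $|\ell-by_n|\le C$ on $B_1$.

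Replace $\ell$ by $by_n$. Now $|v|\le C$ in $\Omega_1$, $|v|\le C\delta$ on $\partial\Omega\cap B_1$, and still $\operatorname{mo}(F;\Omega_1)\le C\delta$. The boundary Hölder estimate [GT, Theorem 8.27] gives
$$|v|\le C\operatorname{dist}(\cdot,\partial\Omega)^\alpha+C\delta\quad\text{in }\Omega_{1/2}.$$
Hence a subsequence converges to an $A_0$-solution $v_0$ in $B_1^+$ that vanishes on the flat part of $\partial B_{1/2}^+$. If $v_0$ is extended by zero, then $\sup_{\Omega_{1/4}}|v-v_0|\to0$. The boundary $C^2$ estimate for $v_0$ gives the claim.

*Situation (III).* We have $\int_{B_1^+}(A\nabla v-F)\cdot\nabla\phi=0$ for $\phi\in C_c^\infty(B_1)$. Tangential constant vectors contribute nothing. So we may assume $|F-\gamma e_n|_{B_1^+}\le C\delta$ for some $\gamma\in\mathbb R$.

For small $\delta$, $|\gamma|$ has a universal bound. Otherwise there is a sequence with $\delta\to0$ and $|\gamma|\to\infty$. By Caccioppoli's inequality, $v/\gamma\rightharpoonup0$ in $W^{1,2}(B_{1/2}^+)$. In the limit, $\int_{B_1^+}\partial_n\phi=0$ for all $\phi\in C_c^\infty(B_{1/2})$, which is false.

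Thus a subsequence of $v$ converges uniformly on $B_{1/2}^+$ to an $A_0$-solution whose conormal derivative is a universally bounded constant. This limit has a universal $C^2$ bound on $B_{1/4}^+$. ∎

**Lemma 7.** There is a universal $\varepsilon_1>0$ with the following property. In any of (I)–(III), suppose that $E(R)\le M$, $N(R)\le ML(R)$, and
$$\beta(x,r)N(r)+\operatorname{mo}(f;\Omega_r(x))\le M\quad\text{for }r\le R.$$
Suppose also that either $\omega(x,r)\le\varepsilon_1/L(r)$ for all $r\le R$, or $\omega(x,r)N(r)\le M$ for all $r\le R$. Then $E(r)\le CM$ and $N(r)\le CML(r)$ for $r\le R$.

*Proof.* Let $S(\rho)=\sup_{\rho\le s\le R}E(s)$, which is finite. By (5), $N(r)\le CL(r)(S(r)+M)$. In either case, Lemma 6 gives
$$S(\rho)\le S(\theta\rho)\le(\tfrac12+C\varepsilon_1)S(\rho)+CM.$$
Choose $\varepsilon_1$ with $C\varepsilon_1\le\frac14$. ∎

**Lemma 8.** Let $\kappa(A)<\infty$, let $u$ solve (1), and let $M\ge\|f\|_*$. Suppose that $E(x,r)\le M$ for all $x\in\partial\Omega$ and all small $r$. Suppose also that either $\kappa(A)$ is below a universal threshold, or $N(x,r)\le ML(r)$ whenever $B_r(x)\subset\Omega$. Then $\|\nabla u\|_*\le CM$.

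*Proof.* Fix a small $r_1$. For $x\in\Omega$ let $R=\min(\operatorname{dist}(x,\partial\Omega),r_1)$. Then

$$E(x,R)\le CM,\qquad N(x,R)\le CML(R).\tag{8}$$

If $R=r_1$, this follows from (T2). Otherwise compare with the ball of radius $2R$ at a nearest boundary point, and use (5).

Lemma 7 extends (8) to all $r\le R$. Caccioppoli's inequality for $u-\ell$ then gives

$$\big(|\nabla u-p_r|^2\big)_{B_{r/2}(x)}\le C\big(E(r)+\omega(x,r)N(r)+[f]\big)^2\le CM^2.$$

Larger balls are controlled by the energy estimate $\|\nabla u\|_2\le C\|f\|_2$. Now apply (T5). ∎

**Lemma 9.** Let $s_k=2^kr$ for $0\le k\le j$, and assume one of (I)–(III) with $R=s_j$. Suppose that $|f-c_k|_{\Omega_{s_k}(x)}\le M$ for constant vectors $c_k$, which are tangential in situation (III). Suppose that homogeneous solutions $v$ in $\Omega_{s_k}(x)$ satisfy $N_v(r)\le\Theta_kN_v(s_k)$. Then

$$N_u(r)\le CM\Big(1+\sum_{k=0}^j\Theta_k\Big)+\Theta_jN_u(s_j).$$

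*Proof.* Let $w_k$ solve the equation in $\Omega_{s_k}(x)$ with datum $f-c_k$, with the given condition on $\partial\Omega$, and with zero values on $\partial B_{s_k}(x)$. By (T3), after an even reflection in situation (III), $|w_k|\le CMs_k$. On $\Omega_r(x)$,

$$u=w_0+\sum_{k=0}^{j-1}(w_{k+1}-w_k)+(u-w_j).$$

The constants $c_k$ do not contribute to the weak formulation. So $w_{k+1}-w_k$ is homogeneous in $\Omega_{s_k}(x)$, and $u-w_j$ is homogeneous in $\Omega_{s_j}(x)$. Apply the hypothesis to each of them. ∎

## 4. Proof of Theorem 1

The next lemma shows that $m(x,r)$ is, up to constants, the largest slope that normalized BMO data can produce at scale $r$. It needs no regularity of $A$.

**Lemma 10.** Let $x\in\partial\Omega$ and $r\le r_0$. Dirichlet solutions satisfy $N(x,r)\le Cm(x,r)\|f\|_*$. The Dirichlet solution with datum $f_x(y)=(x-y)/|x-y|$ satisfies $N(x,r)\ge c\,m(x,r)$.

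*Proof.* Let $s_k=2^kr$ and choose $j$ with $r_0<s_j\le2r_0$. By doubling, $m(r)\approx\sum_{k=0}^jg(r)/g(s_k)$. The upper bound follows from Lemma 9 with $c_k=f_{\Omega_{s_k}(x)}$, together with (7) and (T2).

For $f=f_x$ we have $-\operatorname{div}(A\nabla u)=(n-1)/|y-x|$. Choose balls $B^k\subset\Omega_{s_k}(x)\setminus B_{s_k/2}(x)$ whose radii and distances to $\partial\Omega$ are comparable to $s_k$. Let $w_k\in W_0^{1,2}(\Omega)$ solve $-\operatorname{div}(A\nabla w_k)=s_k^{-1}1_{B^k}$. The balls are disjoint, so $u\ge\sum_kw_k$.

The interior lower bound for the Green function of $B^k$ gives $w_k\ge cs_k$ on $\frac12B^k$. By the weak Harnack inequality along a Harnack chain, $w_k\ge cs_k$ at some point of $\Omega_{s_k/2K}(x)$. At that point, $G\le s_kg(s_k)$. Since $w_k$ is homogeneous in $\Omega_{s_k/2}(x)$, (T4) gives $w_k\ge cG/g(s_k)$ on $\Omega_{s_k/2K}(x)$. Hence
$$u\ge cG\sum_{k=0}^j\frac1{g(s_k)}\quad\text{on }\Omega_{r/2K}(x).$$
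Take the supremum and use doubling. ∎

The implication (i)⇒(ii) is trivial.

**(ii)⇒(iii).** Take $f=f_x$. By (6), $E(r)\le C$. The minimizing $\ell$ therefore satisfies $|\ell|\le Cr$ on $\partial\Omega\cap B_r(x)$. Using the hyperplane $\{\ell=0\}$ when $p_r\neq0$, we get $\beta(x,r)|p_r|\le C$. By (4), $\beta N\le C$. Lemma 10 gives $\beta m\le C$. This step uses no regularity of $A$.

**(iii)⇒(i).** Lemma 10 gives $\beta N\le C\|f\|_*$ at all boundary points. By (T1) and (T2), Lemma 7 applies with a fixed small $R$ and $M=C\|f\|_*$. Lemma 8 then gives (Dir).

**The planar statement.** Let $J$ be rotation by $\pi/2$, and let $u$ be the Neumann solution. The field $A\nabla u-f$, extended by zero, is divergence free in $\mathbb R^2$. Since the exterior of $\Omega$ is connected, this field equals $J\nabla w$ with $w\in W_0^{1,2}(\Omega)$. Put
$$\hat A=J^tA^{-1}J=A^t/\det A,\qquad \hat f=-J^tA^{-1}f.$$
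Then $\hat A\nabla w-\hat f=J^t\nabla u$ is divergence free in $\Omega$. So $w$ is the Dirichlet solution for $(\hat A,\hat f)$.

Both $A$ and $A^{-1}$ are multipliers of BMO. Hence $f\mapsto\hat f$ is an isomorphism of BMO, and the estimates for $\nabla u$ and $\nabla w$ are equivalent. ∎

## 5. Proof of Theorem 2

### 5.1. Removing $\varphi$

We use the classical mollified change of variables (see [MS]), here over a convex graph. In this subsection $\kappa$ is any finite number larger than $\kappa(A)$ and $z(\varphi)$. All statements are local. They are uniform because finitely many charts cover $\partial\Omega$.

Let $P(y',t)=\varphi*\rho_t(y')$, where $\rho$ is an even, smooth, compactly supported mollifier. Then $|\nabla P|\le C\Lambda$. The quantities $\partial_tP$ and $\nabla\nabla_{y'}P$ vanish when $\varphi$ is affine. Subtracting a local affine approximation therefore gives

$$|\partial_tP|+t|\nabla\nabla_{y'}P|\le C\kappa/L(t)\quad\text{for small }t.\tag{9}$$

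Choose a universal $\tau\in(0,1]$ with $\tau|\partial_tP|\le\frac12$. On $D=\{y_n>\psi(y')\}$ put

$$d(y)=y_n-\psi(y'),\qquad\Phi(y)=P(y',\tau d(y)),\qquad\Psi(y)=(y',y_n+\Phi(y)).$$

Then $\Psi$ maps $D$ locally onto $\Omega$, with a universal bi-Lipschitz constant $K_1$.

Fix $y_0\in\partial D$ and a small $r$. Put $x=\Psi(y_0)$ and $\xi=(\nabla_{y'}P(y_0',r),0)$. Integrating (9) gives, for $y\in D_r(y_0)=D\cap B_r(y_0)$,

$$|\nabla\Phi(y)-\xi|\le\frac{C\kappa}{L(r)}\Big(1+\Big|\log\frac r{d(y)}\Big|\Big),\qquad|\Phi(y)-\Phi(y_0)-\xi\cdot(y-y_0)|\le\frac{C\kappa r}{L(r)}.\tag{10}$$

The function $\tilde u=u\circ\Psi$ solves the same boundary problem locally in $D$, with

$$\tilde A=(\det\nabla\Psi)(\nabla\Psi)^{-1}(A\circ\Psi)(\nabla\Psi)^{-t},\qquad\tilde f=(\det\nabla\Psi)(\nabla\Psi)^{-1}(f\circ\Psi).$$

The first bound in (10) and (T1) give

$$\operatorname{mo}(\tilde A;D_r(y_0))\le\frac{C\kappa}{L(r)},\qquad\operatorname{mo}(\tilde f;D_r(y_0))+\frac{|\tilde f|_{D_r(y_0)}}{L(r)}\le C\|f\|_*,\tag{11}$$

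where the first constant is universal.

The second bound in (10) says that $\Psi$ is within $C\kappa r/L(r)$ of an affine shear with universal bi-Lipschitz constant. Shears preserve hyperplanes and affine functions. Therefore

$$\beta_\Omega(x,r)\le C\beta_D(y_0,K_1r)+\frac{C\kappa}{L(r)},\qquad E_u(x,r)\le CE_{\tilde u}(y_0,K_1r)+\frac{C\kappa}{L(r)}N_{\tilde u}(y_0,K_1r).\tag{12}$$

### 5.2. The Dirichlet problem

On a convex domain, lack of flatness at scale $r$ forces extra decay at every larger scale.

**Lemma 11.** Let $y_0\in\partial D$. Suppose that $\operatorname{mo}(\tilde A;D_s(y_0))\le\varepsilon_2/L(s)$ for $s\le R$, where $\varepsilon_2$ is a small universal constant. If $v\ge0$ is a homogeneous Dirichlet solution for $\tilde A$ in $D_R(y_0)$, then

$$N_v(y_0,r)\le C\Big(\frac rR\Big)^{c\beta_D(y_0,r)}\Big(\frac{L(r)}{L(R)}\Big)^{1/2}N_v(y_0,R),\qquad r\le R.$$

*Proof.* The one-sided iteration below is in the spirit of Li and Wang [LW]. We may assume that $R/r$ exceeds a large universal constant. Put $b=\beta_D(y_0,r)/2$.

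*A wedge containing $D$.* Translate $y_0$ to $0$, and shear a supporting hyperplane to $\{y_n=0\}$. Then $\psi\ge0=\psi(0)$.

If $b>0$, there is $w'$ with $|w'|<r$ and $\psi(w')\ge br$. A supporting affine function of $\psi$ at $w'$ is nonpositive at $0$. So its slope is at least $b$, and it vanishes at a point $z'\in[0,w']$. Move the origin to $(z',0)$ and make an orthogonal change in $y'$. Locally we then have

$$D\subset\{y_n>b\,y_1^+\}.$$

This also holds if $b=0$. Write $D_s=D\cap B_s$ in the new coordinates. For $Cr\le s\le R/C$, the transformed matrix, still called $\tilde A$, satisfies $\omega_s:=\operatorname{mo}(\tilde A;D_s)\le C\varepsilon_2/L(s)$.

*Two barriers.* Let $A_0$ be the mean of $\tilde A$ over $D_s$. For a large universal $C_1$, the function $W=|y|^2+C_1(y_n-y_n^2)$ is a nonnegative $A_0$-supersolution in $B_1^+$. It is at least $1$ on the curved boundary.

There is also a universally Lipschitz $A_0$-subsolution $h$ in $B_1^+$, vanishing on the curved boundary, such that

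$$0\le h\le\tfrac12(y_1^++y_n)\ \text{ in }B_1^+,\qquad h\ge c_1y_n\ \text{ in }B_{1/4}^+,$$

with $c_1\in(0,\frac12]$ universal. To construct it, fix a smooth domain $U$ with $B_{1/2}^+\subset U\subset B_{3/4}^+$. Solve the $A_0$-Dirichlet problem in $U$ with a smooth nonnegative bump supported in $B_{1/2}\cap\{y_n=0,\ y_1>0\}$ as boundary datum. Extend by zero and multiply by a small constant. The Schauder estimates give the Lipschitz bound and hence the upper bound. Hopf's lemma gives the lower bound.

*One step.* Suppose $v\le py_n+qs$ on $D_s$, with $p,q\ge0$. Rescale to $s=1$, and put

$$Y=-py_n-qW+pbh.$$

Then $v+Y\le0$ on $\partial D_1$. On the sphere this follows from $W\ge1$ and $h=0$. On $\partial D$ it follows from $v=0$ and $bh\le y_n$.

Since $Y$ is an $A_0$-subsolution,
$$-\operatorname{div}(\tilde A\nabla(v+Y))\le\operatorname{div}((A_0-\tilde A)\nabla Y).$$
Also $|\nabla Y|\le C(p+q)$. So (T3) gives $v+Y\le C\omega_s(p+q)$. Undoing the scaling, we obtain $v\le p'y_n+q's/4$ on $D_{s/4}$, where

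$$p'=(1-c_1b)p+C_1q,\qquad q'=\tfrac14q+C\omega_s(p+q).$$

Consequently

$$p'+4C_1q'\le(1-c_1b+C\omega_s)(p+4C_1q).$$

*Iteration.* Start at $s=R/C$ with $p=0$ and $q=CN_v(y_0,R)$. Continue until $s$ is comparable to $r$. The product of the factors is at most $C(r/R)^{cb}(L(r)/L(R))^{C\varepsilon_2}$. Choose $\varepsilon_2$ with $C\varepsilon_2\le\frac12$. ∎

Take $\kappa=2\varepsilon$ in §5.1, and apply Lemma 11 to $v=G\circ\Psi$. By doubling, $N_v(y_0,s)\approx g(x,s)$. Put $T=L(K_1r)$ and $b=\beta_D(y_0,K_1r)$. For small $r$, the substitution $t=L(s)$ gives

$$m(x,r)\le C\int_1^Te^{-cb(T-t)}(T/t)^{1/2}\,dt\le C\min(T,1/b).$$

For the last step, split the integral at $T/2$; the lower part is at most $2Te^{-cbT/2}$. By (12), $\beta_\Omega\, m\le C$. Theorem 1 now gives part (a).

### 5.3. The Neumann and Robin problems

If $\psi=0$, then by (11), Lemma 7 applies to $\tilde u$ in situation (III). It gives $E_{\tilde u}\le C\|f\|_*$ and $N_{\tilde u}\le CL\|f\|_*$ at boundary points. By (12) and Lemma 8, (Neu) holds.

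The planar case follows from part (a) and Theorem 1, because $\kappa(A^t/\det A)\le C\kappa(A)$.

A Robin solution satisfies $\|u\|_\infty\le C\|f\|_*$ by De Giorgi's method, and $\int_{\partial\Omega}bu=0$. The $W^{1,1}$ trace and Poincaré inequalities give
$$\Big|\int_{\partial\Omega}bu\phi\Big|\le C\|f\|_*\|\nabla\phi\|_{L^1(\Omega)}.$$
By Hahn–Banach, this functional equals $\int_\Omega F\cdot\nabla\phi$ with $\|F\|_\infty\le C\|f\|_*$. So $u$ is a Neumann solution with datum $f-F$, and (Neu) applies. ∎

**Remark (Hardy spaces).** Suppose that (Dir) or (Neu) holds for $A^t$. Let $f\in L^2(\Omega)$ have mean zero, and let $u$ be the corresponding solution for $A$. If $v$ is the $A^t$-solution with datum $h$, then $\int\nabla u\cdot h=\int f\cdot\nabla v$. Hence $H^1$–BMO duality and the extension theorem [Jo] give

$$|(\nabla u)_\Omega|+\big\|(\nabla u-(\nabla u)_\Omega)1_\Omega\big\|_{H^1(\mathbb R^n)}\le C\|f1_\Omega\|_{H^1(\mathbb R^n)}.$$

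This strengthens the $H^1_z\to L^1$ estimate of [DYY].

## 6. Proof of Theorem 3

We derive an asymptotic formula for $g$, of the type studied by Kozlov and Maz'ya [KM]. Its error need not be integrable, but we show that it cannot affect the criterion.

Put $x=0$. All terms $o(1)$ are uniform in $x\in\partial\Omega$ as $r\to0$. Extend $G$ by zero. Near $\partial\Omega$ we have $\Delta G=k\,d\sigma$, where $k$ is the Poisson kernel with pole at the center of $B$. Let $p(r)=(\nabla G)_{B_r}$ and $S_r=\partial\Omega\cap B_r$. Write $p(r)$ as an integral of $G$ over $\partial B_r$, differentiate, and use Green's identity. This gives

$$rp'(r)=\frac1{|B_r|}\int_{S_r}y\,k(y)\,d\sigma(y)\quad\text{for a.e. }r.\tag{13}$$

**Blow-up.** By doubling and (T2), the functions $G(r\,\cdot)/(rg(r))$ are precompact for locally uniform convergence. Each limit is nonnegative and harmonic in a half-space, vanishes outside it, and has supremum $1$ on $B_1$. It is therefore $(y\cdot\nu_0)^+$, where $\nu_0$ is the inner normal. The Laplacians converge weakly as well. Hence

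$$p(r)=\big(\tfrac12\nu_0+o(1)\big)g(r),\qquad k_{S_r}=(1+o(1))g(r),\qquad g(\theta r)=(1+o(1))g(r).$$

Jerison and Kenig [JK] proved that $\log k\in\mathrm{VMO}(\partial\Omega)$ on $C^1$ domains. With the John–Nirenberg inequality this gives

$$\int_{S_r}|k-g(r)|\,d\sigma=o(1)\,g(r)r^{n-1}.\tag{14}$$

Put $e(r)=E_G(r)/g(r)\le1$. By Lemma 6, for small $r$,

$$e(\theta r)\le\tfrac23e(r)+C\beta(r).\tag{15}$$

**The asymptotic formula.** Let $\ell$ be a minimizer for $E_G(r)$. The divergence theorem for $G-\ell$ on $\Omega_r$ gives
$$p(r)=\frac{|\Omega_r|}{|B_r|}\nabla\ell+O(E_G(r)).$$
On $S_r$, which contains $0$, we have $|\ell|\le rE_G(r)$. Hence $|y\cdot p(r)|\le CrE_G(r)$ on $S_r$.

Choose coordinates with $e_n=p(r)/|p(r)|$, and let $b=r^{-1}\sup_{S_r}|y_n|$. Then $|a(r)|\le Cb\le Ce(r)$. Also, $S_r$ lies on a graph of slope $o(1)$, so $b=o(1)$. Integration along vertical lines gives

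$$\int_{S_r}y_n\,d\sigma=\tfrac12|B_r|-|\Omega_r|+o(1)\,br^n.$$

Here the vertical chords of $B_r$ that miss $S_r$ have length at most $2br$, and so contribute only $O(b^3r^n)$. Combining this with (13) and (14), we find

$$\hat a(r):=r\frac d{dr}\log|p(r)|=a(r)+o(1)\,e(r).\tag{16}$$

**Comparison.** Let $a_1=a$ and $a_2=\hat a$; both are $o(1)$. For a small $r_1$, define

$$w_i(r)=\int_r^{r_1}\exp\Big(-\int_r^sa_i(t)\frac{dt}t\Big)\frac{ds}s,\qquad\text{so that}\quad-rw_i'=1-a_iw_i,\quad w_i(r_1)=0.$$

For any such $r_1$, condition (2) is equivalent to $\sup\beta w_1<\infty$. Since $|p|\approx g$, condition (iii) of Theorem 1 is equivalent to $\sup\beta w_2<\infty$.

Suppose $\beta w_i\le M$ for one index $i$, and let $j$ be the other index. This bound persists when $r_1$ is decreased. For small $r_1$ we have $w_i(\theta r)\le\frac98w_i(r)+C$. So (15) gives

$$(ew_i)(\theta r)\le\tfrac34(ew_i)(r)+C(M+1).$$

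Since $ew_i\le C$ on $[\theta r_1,r_1]$, it follows that $ew_i\le C(M+1)$, with $C$ independent of $r_1$.

By (16), we can now choose $r_1$ so small that $|a_1-a_2|w_i\le\frac12$. Then $-r(2w_i)'\ge1-a_j(2w_i)$. Comparison for this linear equation gives $w_j\le2w_i$, and hence $\beta w_j\le2M$. The two conditions are equivalent, and Theorem 1 completes the proof. ∎

## 7. Proof of Theorem 4

### Sufficiency

Let $M=C\|f\|_*$ with $C$ large. If $\gamma<1$ and $s_k=2^kr\le1$, then

$$\sum_k\big(L(r)/L(s_k)\big)^\gamma\le CL(r).\tag{17}$$

We first show that $E(x,r)\le CM$ for $x\in\partial\Omega$. In case (a), Lemma 10 gives $(\beta+\omega)N\le M$, so Lemma 7 applies.

In case (b), use §5.1 with $\psi=0$, and put $y_0=0$. To apply Lemma 9 we must remove the normal part of the means of $\tilde f$. Define

$$c(s)=\frac{(\tilde f_n)_{B_s^+}}{(\tilde A_{nn})_{B_s^+}},\qquad\bar c(s)=\frac1{\log2}\int_{s/2}^sc(t)\frac{dt}t,\qquad w(y)=y_n\bar c(|y|).$$

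By (11), $|c(s)|\le CML(s)$, and $|c(s)-c(t)|\le CM$ for $s/2\le t\le s$. Hence $|\bar c-c|+s|\bar c'|\le CM$. It follows that
$$|\nabla w-c(s)e_n|_{B_s^+}\le CM,\qquad N_w(0,r)\le CML(r).$$

The function $\tilde u-w$ is a Neumann solution with datum $\tilde f-\tilde A\nabla w$. By (11), this datum is within $CM$, in the norm $|\cdot|_{B_s^+}$, of the constant vector $\tilde f_{B_s^+}-c(s)\tilde A_{B_s^+}e_n$. That vector is tangential by the choice of $c(s)$.

Condition (G$_\partial$) is preserved by the bi-Lipschitz map $\Psi$. So Lemma 9 and (17) give $N_{\tilde u}(0,r)\le CML(r)$. Lemma 7 and (12) then give $E_u(x,r)\le CM$.

In both cases, (8) now holds at interior points. Lemma 9, (G) and (17) give $N(x,r)\le CML(r)$ whenever $B_r(x)\subset\Omega$. Lemma 8 completes the proof of sufficiency.

### Necessity

If (Dir) holds, then $\beta m\le C$ by §4, and $m\le CL$ by Lemma 10 and (6). It remains to derive (3). We adapt Perron's test-function argument from the stability theory of ordinary differential equations.

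Let $v$ be a homogeneous solution in $\Omega_R(x)$ as in (G) or (G$_\partial$), with $v(x)=0$. Put $s_j=2^{-j}R$, $N_j=N_v(x,s_j)$ and $J=\lceil L(R)\rceil$. If some $N_j$ vanishes, so do all later ones. We therefore consider only indices with $N_j>0$.

*The first $J$ scales.* Apply Lemma 6, in the coordinates of §5.1 if $x\in\partial\Omega$. Together with (4), it shows that $H(s)=|p_s|+C_2E(s)$ satisfies
$$H(\theta s)\le(1+C/L(s))H(s)$$
for a suitable constant $C_2$. Over $O(L(R))$ steps, the product of these factors is bounded. Hence

$$N_j\le CN_0\quad\text{for }j\le J+2.\tag{18}$$

*A test solution.* Let $\chi_j$ be standard cutoffs, equal to $1$ on $B_{s_j/4}(x)$ and supported in $B_{s_j/2}(x)$. Put $u=v\sum_{j\le k}\chi_j/N_j$. For every $\phi\in C^\infty(\mathbb R^n)$,

$$\int_\Omega A\nabla u\cdot\nabla\phi=\int_\Omega F\cdot\nabla\phi-\int_\Omega h\phi,\qquad F=\sum_{j\le k}\frac{vA\nabla\chi_j}{N_j},\quad h=\sum_{j\le k}\frac{A\nabla v\cdot\nabla\chi_j}{N_j}.$$

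The summands are supported in disjoint dyadic annuli, so $|F|\le C$. Taking $\phi=1$ gives $\int h=0$.

By Caccioppoli's inequality, the $j$-th summand of $h$ has $L^1$ norm at most $C\min(\rho,s_j)^{n-1}$ on any ball of radius $\rho$. Such a ball meets only boundedly many annuli with $s_j\ge\rho$. Hence $\int_{\Omega_\rho(y)}|h|\le C\rho^{n-1}$ for all $y$ and $\rho$.

The Meyers–Ziemer inequality [MZ] states that a measure $\eta$ with $\eta(B_\rho)\le\rho^{n-1}$ for all balls satisfies $\int|\phi|\,d\eta\le C\|\nabla\phi\|_{L^1(\mathbb R^n)}$ for $\phi\in C_c^\infty(\mathbb R^n)$. With $W^{1,1}$ extension and Poincaré's inequality, it yields $|\int h\phi|\le C\|\nabla\phi\|_{L^1(\Omega)}$.

By Hahn–Banach, $u$ is a Neumann solution with a datum satisfying $|f|\le C$. If $B_R(x)\subset\Omega$, it is also the Dirichlet solution with that datum.

*Self-improvement.* Put $S_k=\sum_{j\le k}1/N_j$. We have $u=S_kv$ on $\Omega_{s_{k+2}}(x)$. So the assumed BMO estimate and (6) give

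$$N_{k+2}S_k\le CL(s_k).$$

Hence $S_{k+2}\ge(1+c/L(s_k))S_k$. By (18), $S_J\ge cL(R)/N_0$. Iterating, there is $c'>0$ such that, for $k\ge J$,
$$S_k\ge \frac{cL(R)}{N_0}\Big(\frac{L(s_k)}{L(R)}\Big)^{c'},\qquad\text{and so}\qquad N_{k+2}\le CN_0\Big(\frac{L(s_k)}{L(R)}\Big)^{1-c'}.$$
Together with (18), this is (3). ∎

## 8. Proof of Theorem 5

It suffices to take $n=3$. In higher dimensions, take a product with a cube and use functions independent of the extra variables.

**Large solutions on a cone.** For small $\delta$, let

$$\Gamma_\delta=\{y_1>0,\ y_2>0,\ y_1+y_2>\delta y_3\},\qquad\Sigma=\Gamma_\delta\cap S^2.$$

The sets $\Sigma$ are spherically convex and contain a fixed cap. So they are uniformly Lipschitz, and their Sobolev and trace constants are uniform in $\delta$.

The function $Y_0=y_3$ satisfies $-\Delta_{S^2}Y_0=2Y_0$. Its normal derivative vanishes on two sides of $\Sigma$. On the third side, which has length $O(\delta)$, it is $O(\delta)$. The trace inequality gives

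$$\Big|\int_\Sigma(\nabla Y_0\cdot\nabla\phi-2Y_0\phi)\Big|\le C\delta^{3/2}\|\phi\|_{W^{1,2}(\Sigma)}.$$

Expand $Y_0$ in orthonormal Neumann eigenfunctions, with coefficients $c_j$ and eigenvalues $\lambda_j$. Then
$$\sum_j c_j^2\frac{(\lambda_j-2)^2}{1+\lambda_j}\le C\delta^3,\qquad\sum_j c_j^2\ge c.$$
So some normalized eigenfunction $Y$ has an eigenvalue $\lambda$ with $|\lambda-2|\le C\delta^{3/2}$.

Since $Y$ has mean zero, the two-dimensional Sobolev–Poincaré inequality gives $|\int_\Sigma Y\phi|\le C\|\nabla\phi\|_{L^1(\Sigma)}$. By Hahn–Banach, there is a tangent field $V$ with $|V|\le C$ and $\int_\Sigma Y\phi=\int_\Sigma V\cdot\nabla\phi$.

Let $T=\delta^{-3/2}$, and fix $\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. Given $\rho_0>0$, put $H(t)=T\chi((t-\log\rho_0)/T)$. With $\rho=|y|$, define

$$u=\rho H(\log\rho)\,Y,\qquad f=-\big(H''+3H'+(2-\lambda)H\big)(\log\rho)\,V.$$

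Separation of variables gives $\int_{\Gamma_\delta}(\nabla u-f)\cdot\nabla\phi=0$ for all smooth $\phi$. Moreover $|f|\le C$, uniformly in $\delta$ and $\rho_0$. The supports of $u$ and $f$ shrink to the vertex as $\rho_0\to0$. Since $\partial_\rho u=TY$ for $\rho_0/2<\rho<\rho_0$,

$$\big(|\nabla u|^2\big)_{\Gamma_\delta\cap B_{\rho_0}}\ge c\,\delta^{-3}.\tag{19}$$

**The domain.** Let $Q\subset\mathbb R^2$ be the interior of the convex hull of the points $(\cos2^{-j},\sin2^{-j})$, $j\ge0$. Consider the prism $Q\times(0,1)$. Let $I_j$ be its bottom edge joining the $j$-th and $(j+1)$-st points, and let $z_j$ be the midpoint of $I_j$.

Choose small balls $U_j$ about $z_j$ such that each $I_j$ has positive distance from $\bigcup_{i\ne j}U_i$. In suitable orthonormal coordinates centered at $z_j$, the prism lies in $\{y_1>0,\ y_2>0\}$ and agrees with this wedge in $U_j$.

Intersect the prism with the half-space $\{y_1+y_2>\delta_jy_3\}$. For small $\delta_j$, the part removed lies in an arbitrarily small neighborhood of $I_j$. So we can choose $\delta_j\to0$ such that the $j$-th cut misses every $U_i$ with $i\ne j$.

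Let $\Omega$ be the interior of the set that remains after all cuts, rescaled. It is bounded and convex, and near its $j$-th new vertex it agrees with $\Gamma_{\delta_j}$.

**Contradiction.** Suppose that $[\nabla u]\le C\|f\|_\infty$ holds on $\Omega$. Place the solution above at the $j$-th vertex, with $\delta=\delta_j$ and $\rho_0$ small, and extend it by zero. Then $q=\nabla u-f$ satisfies $[q]\le C$, and $\int_\Omega q\cdot\nabla\phi=0$ for all smooth $\phi$.

If $S=\Omega_s(y)$ is a half-ball centered on a face with normal $\nu$, testing with a bump function gives $|q_S\cdot\nu|\le C[q]$. Each of the three faces of the cone carries such a half-ball of radius $c\delta\rho_0$ inside $B_{\rho_0}$. The mean of $q$ over it differs from $\bar q=q_{\Gamma_\delta\cap B_{\rho_0}}$ by at most $C[q]\log(1/\delta)$. Therefore

$$|\bar q_1|+|\bar q_2|+|\bar q_1+\bar q_2-\delta\bar q_3|\le C\log(1/\delta).$$

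Thus $|\bar q|\le C\delta^{-1}\log(1/\delta)$. By (T1) and (19), $\delta^{-3/2}\le C\delta^{-1}\log(1/\delta)$. This is false for large $j$. ∎
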